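\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Note on the Comparison Principle for Path-Dependent PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Peng's comparison principle for viscosity solutions
of fully nonlinear second order path-dependent PDE. It rests on one
observation: the supremum of a subsolution over the continuations of a given
path that stay in a given ball is a subsolution of the ordinary PDE in that
ball. The proof uses no penalty functional on path space, and it does not
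need the jet inclusion assumed in the original theorem.
\end{abstract}

\section{Introduction}

Solutions of backward stochastic differential equations and $G$-martingales
are functionals of a path. In terms of the derivatives of Dupire \cite{Du},
they formally solve path-dependent PDE such as
\begin{equation}
D_{t}u+G(u,D_{x}u,D_{xx}^{2}u)=0. \label{PPDE}
\end{equation}
Peng \cite{Peng} defined viscosity solutions of (\ref{PPDE}) and proved a
comparison principle for them \cite[Theorem 16]{Peng}. His proof penalizes the
$L^{2}$ distance between two paths and estimates this penalty, in two rounds,
at almost maximal pairs. A ``left frozen maximization'' then gives a pair that
no continuation can improve, and the Crandall--Ishii theorem on sums is
applied to the functions of $(t,x)$ obtained by continuing the two paths by
constants. These functions are not known to satisfy any equation. Their
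limiting jets are therefore \emph{assumed} to be limiting jets of the original
functionals. This is Condition (16) of \cite{Peng}, whose improvement is left
open there.

Later comparison theorems use other notions of solution. For the notion based
on nonlinear expectations \cite{EKTZ,ETZ}, Ren, Touzi and Zhang \cite{RTZ}
treat degenerate equations by optimal stopping and a regularization over paths
and time changes. For a notion based on smooth test functionals, Zhou
\cite{Zhou} and Tang and Zhou \cite{TZ} construct a smooth gauge equivalent to
a power of the supremum norm, and combine it with the Borwein--Preiss
principle and a Crandall--Ishii lemma on path space. These works allow $G$ to
depend on the path, which neither Peng's theorem nor this note does. On the
other hand, they concern continuous paths in the whole space and
nonlinearities that are Lipschitz in the derivatives.

In this note we keep Peng's definition and replace the penalty on paths by a
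constraint: the two paths must stay within $2\varepsilon$ of each other. Any
two continuations inside one ball of radius $\varepsilon$ respect this
constraint, so we may optimize over each of them separately. The two resulting
functions of $(t,x)$ are a subsolution and a supersolution of the ordinary
PDE, with the same $G$ and no error term. Thus there is no functional of paths
to differentiate or to estimate, no need to approach a global maximum, and no
use for Condition (16). The only result quoted without proof is the
finite-dimensional theorem on sums \cite[Theorem 8.3]{CIL}, on which Peng's
proof also relies.

Several ingredients are borrowed. Lemma \ref{frozen} is a form of Peng's left
frozen maximization, which we prove by the ordering argument of Brezis and
Browder \cite{BB}. Maximizing out the infinite-dimensional variable before
applying a finite-dimensional maximum principle goes back to Lions
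\cite{Lions}. For paths it is done, with penalties, in \cite{RTZ} and
\cite[Section 5]{Zhou}, which are the arguments closest to ours. Localization
in small balls appears in the path-frozen equations of \cite{ETZ}. The proof
of Lemma \ref{envelope} follows the usual proof that a supremum of
subsolutions is a subsolution \cite[Lemma 4.2]{CIL}.

Section 2 fixes the notation and Section 3 proves the maximization lemma.
Section 4 recalls the definition of viscosity solutions and gives the
reduction to finite dimensions. The comparison principle is proved in Section
5, and Section 6 draws a consequence for first order equations.

\section{Notations}

Fix $T>0$ and a nonempty bounded open set $Q\subset\mathbb{R}^{d}$. We write
$\mathbb{S}(d)$ for the symmetric $d\times d$ matrices. Let $\Gamma$ be the
set of right continuous maps $\gamma:[0,T)\rightarrow Q$, and put
$\Vert\gamma-\eta\Vert=\sup_{r<T}|\gamma(r)-\eta(r)|$. As in \cite{Peng}, left
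limits are not required.

A triple $(t,x,\gamma)\in[0,T]\times\bar{Q}\times\Gamma$ stands for the path
on $[0,t]$ which equals $\gamma$ on $[0,t)$ and $x$ at time $t$. These paths
form exactly the space $\Lambda_{\bar{Q}}$ of \cite{Peng}. The interior
$\Lambda_{Q}$ consists of those with $t<T$ and $x\in Q$, and the boundary
$\Lambda_{\partial Q}$ of those with $t=T$ or $x\in\partial Q$. A function on
$\Lambda_{\bar{Q}}$ is thus a real function $u(t,x,\gamma)$ which depends on
$\gamma$ only through its restriction to $[0,t)$.

\begin{definition}
A function $u$ on $\Lambda_{\bar{Q}}$ is uniformly continuous if there is a
nondecreasing $\rho:[0,\infty)\rightarrow[0,\infty)$ with $\rho(0+)=0$ such
that
\begin{equation}
|u(t,x,\gamma)-u(s,y,\eta)|\leq\rho(\Delta),\qquad
\Delta:=|t-s|+|x-y|+\Vert\gamma-\eta\Vert. \label{UC}
\end{equation}
\end{definition}

Such a function is bounded, because $\Delta$ is bounded.

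\begin{remark}
\label{modulus}\upshape
Condition (15) of \cite{Peng} asks for a modulus of continuity with respect to
the quantity given, for $t\leq s$, by
\[
\mathbf{d}=|x-y|^{2}+\int_{0}^{t}|\gamma(r)-\eta(r)|^{2}dr
+\int_{t}^{s}|x-\eta(r)|^{2}dr.
\]
We have
$\mathbf{d}+|t-s|\leq(1+T)\Delta^{2}+(1+(\operatorname{diam}Q)^{2})\Delta$. So
(\ref{UC}) follows from that condition, and also from the weaker one with
$\mathbf{d}+|t-s|$ in place of $\mathbf{d}$. A time term was presumably
intended. Indeed $\mathbf{d}$ vanishes between a path and its constant
prolongation to time $T$, so that under the literal condition comparison
follows at once from the terminal inequality. We cover both readings.
\end{remark}

\section{Left frozen maximization under a constraint}

Let sets $E(r)\subset\mathbb{R}^{k}$, $0\leq r<T$, be given, and let $H$ be
the set of right continuous $\gamma:[0,T)\rightarrow\mathbb{R}^{k}$ with
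$\gamma(r)\in E(r)$ for all $r$. Let $K\subset[0,T]\times\mathbb{R}^{k}$ be
compact. On $K\times H$ consider the reflexive and transitive relation
\[
(t,x,\gamma)\preceq(s,y,\eta)\quad\Longleftrightarrow\quad
t\leq s\ \text{ and }\ \eta=\gamma\text{ on }[0,t).
\]
We call $\bar{\theta}$ a \emph{left frozen maximum} of
$f:K\times H\rightarrow\mathbb{R}$ if $f(\theta)\leq f(\bar{\theta})$ for all
$\theta\succeq\bar{\theta}$.

\begin{lemma}
\label{frozen}Let $f(t,x,\gamma)$ be bounded above on $K\times H$, continuous
in $(t,x)$ for each $\gamma$, and dependent on $\gamma$ only through its
restriction to $[0,t)$. Then for each $\theta_{0}\in K\times H$ there is a
left frozen maximum $\bar{\theta}$ with $f(\bar{\theta})\geq f(\theta_{0})$.
\end{lemma}

\begin{proof}
Choose successively $\theta_{n}=(t_{n},x_{n},\gamma_{n})\succeq\theta_{n-1}$,
$n\geq1$, with
\[
f(\theta_{n})\geq f(\theta_{n-1}),\qquad
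f(\theta_{n})\geq\sup_{\theta\succeq\theta_{n-1}}f(\theta)-\frac{1}{n}.
\]
Let $(\bar{t},\bar{x})\in K$ be a cluster point of $(t_{n},x_{n})$, so that
$t_{n}\uparrow\bar{t}$. Define $\bar{\gamma}=\gamma_{n}$ on each $[0,t_{n})$
and $\bar{\gamma}=\gamma_{1}$ on $[\bar{t},T)$. Then $\bar{\gamma}\in H$, and
$\bar{\theta}:=(\bar{t},\bar{x},\bar{\gamma})\succeq\theta_{n}$ for all $n$.
Since $f(\theta_{n})=f(t_{n},x_{n},\bar{\gamma})$, continuity gives
$f(\theta_{n})\uparrow f(\bar{\theta})$. Finally, if
$\theta\succeq\bar{\theta}$, then $\theta\succeq\theta_{n-1}$ and hence
$f(\theta)\leq f(\bar{\theta})+1/n$ for every $n$.
\end{proof}

\section{Viscosity solutions and their envelopes}

Throughout we make Peng's assumption on the nonlinearity.

\begin{description}
\item[(H)] $G:\mathbb{R}\times\mathbb{R}^{d}\times\mathbb{S}(d)\rightarrow
\mathbb{R}$ is continuous, and $G(r,p,X)\leq G(r^{\prime},p,X^{\prime})$ when
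$r\geq r^{\prime}$ and $X\leq X^{\prime}$.
\end{description}

For $y\in Q$, let $\gamma^{t,y}\in\Gamma$ be equal to $\gamma$ on $[0,t)$ and
to $y$ on $[t,T)$. In our notation the definition of \cite{Peng} reads as
follows. We omit its semicontinuity requirement, since (\ref{UC}) is the only
regularity we use.

\begin{definition}
\label{visc}The superjet $P^{2,+}u(t,x,\gamma)$ at a point of $\Lambda_{Q}$
consists of the $(a,p,X)\in\mathbb{R}\times\mathbb{R}^{d}\times\mathbb{S}(d)$
such that
\[
u(t+\delta,x+z,\gamma^{t,x+z})\leq u(t,x,\gamma)+a\delta+\langle p,z\rangle
+\tfrac{1}{2}\langle Xz,z\rangle+o(\delta+|z|^{2})
\]
as $(\delta,z)\rightarrow0$ with $\delta\geq0$. We call $u$ a viscosity
subsolution of (\ref{PPDE}) if $a+G(u(t,x,\gamma),p,X)\geq0$ for all such
points and jets. We call $v$ a viscosity supersolution if $-v$ is a
subsolution for the nonlinearity $\tilde{G}(r,p,X):=-G(-r,-p,-X)$.
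\end{definition}

Note that $\tilde{G}$ also satisfies (H). With $\gamma$ omitted, the
definition applies to a function $U(t,x)$ on a cylinder $[\tau,T)\times B$,
$B$ open. Its jets look forward in time, and the inequality is required at
$t=\tau$ as well.

For $\tau<T$, $\bar{\gamma}\in\Gamma$ and a nonempty open set $B\subset Q$,
the continuations of $\bar{\gamma}$ in $B$ form the set
\[
\Gamma(\tau,\bar{\gamma},B):=\{\gamma\in\Gamma:\ \gamma=\bar{\gamma}
\text{ on }[0,\tau),\ \ \gamma(r)\in B\text{ for }r\geq\tau\}.
\]

\begin{lemma}
[Envelope]\label{envelope}Let $u$ be a uniformly continuous subsolution of
(\ref{PPDE}), and let $H=\Gamma(\tau,\bar{\gamma},B)$. Then
\[
U(t,x):=\sup_{\gamma\in H}u(t,x,\gamma)
\]
is a continuous subsolution of (\ref{PPDE}) on $[\tau,T)\times B$.
\end{lemma}

\begin{proof}
By (\ref{UC}), $U$ is finite and continuous. Let
$(a,p,X)\in P^{2,+}U(t_{0},x_{0})$ and $\kappa>0$, and define the polynomial
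$\psi$ by
\[
\psi(t_{0}+\delta,x_{0}+z):=U(t_{0},x_{0})+(a+\kappa)\delta+\langle
p,z\rangle+\tfrac{1}{2}\langle(X+\kappa I)z,z\rangle.
\]
For small $r>0$, the set $K=[t_{0},t_{0}+r]\times\{|x-x_{0}|\leq r\}$ lies in
$[\tau,T)\times B$, and $U<\psi$ on $K\setminus\{(t_{0},x_{0})\}$.

For each $n$ there is a point of $\{(t_{0},x_{0})\}\times H$ at which
$u-\psi\geq-1/n$. Lemma \ref{frozen} therefore gives a left frozen maximum
$\theta_{n}=(t_{n},x_{n},\gamma_{n})$ of $u-\psi$ on $K\times H$ with
\[
-\frac{1}{n}\leq u(\theta_{n})-\psi(t_{n},x_{n})\leq(U-\psi)(t_{n},x_{n})\leq0.
\]
As $K$ is compact, it follows that $(t_{n},x_{n})\rightarrow(t_{0},x_{0})$ and
$u(\theta_{n})\rightarrow U(t_{0},x_{0})$.

Let $n$ be so large that $t_{n}<t_{0}+r$ and $|x_{n}-x_{0}|<r$. For small
$\delta\geq0$ and $z$, the point
$\theta=(t_{n}+\delta,x_{n}+z,\gamma_{n}^{t_{n},x_{n}+z})$ belongs to
$K\times H$, because $t_{n}\geq\tau$ and $x_{n}+z\in B$. Also
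$\theta\succeq\theta_{n}$, so
\[
u(\theta)-u(\theta_{n})\leq\psi(t_{n}+\delta,x_{n}+z)-\psi(t_{n},x_{n}).
\]
Thus the derivatives of $\psi$ at $(t_{n},x_{n})$ form an element of
$P^{2,+}u(\theta_{n})$, and
\[
a+\kappa+G(u(\theta_{n}),D_{x}\psi(t_{n},x_{n}),X+\kappa I)\geq0.
\]
Letting $n\rightarrow\infty$ and then $\kappa\downarrow0$, we get
$a+G(U(t_{0},x_{0}),p,X)\geq0$.
\end{proof}

\section{Comparison principle for 2nd order equations}

For a function $W(t,x)$ on an open cylinder, let $\mathcal{P}^{2,+}W(t,x)$ be
the usual parabolic superjet. It is defined as above, but with $\delta$ of
either sign and remainder $o(|\delta|+|z|^{2})$. Its closure
$\bar{\mathcal{P}}^{2,+}W(t,x)$ consists of the limits of elements of
$\mathcal{P}^{2,+}W(t_{n},x_{n})$ along sequences with
$(t_{n},x_{n},W(t_{n},x_{n}))\rightarrow(t,x,W(t,x))$. For $\alpha,c>0$ put
\[
\varphi(t,x,y):=\alpha|x-y|^{2}+c(T-t).
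\]
The next statement is \cite[Theorem 8.3]{CIL} for this $\varphi$, with time
reversed. Of its matrix inequality we keep only the value on vectors
$(\xi,\xi)$.

\begin{lemma}
[Theorem on sums]\label{sums}Let $J$ be a bounded open interval,
$B\subset\mathbb{R}^{d}$ an open set, and $W_{1},W_{2}$ upper semicontinuous
on $J\times B$. Suppose that $W_{1}(t,x)+W_{2}(t,y)-\varphi(t,x,y)$ attains
its maximum over $J\times B\times B$ at $(\tau,\bar{x},\bar{y})$. Suppose also
that for each $M$ there is $C$ such that, for $i=1,2$,
\[
(a,q,X)\in\mathcal{P}^{2,+}W_{i}(t,x),\quad|W_{i}(t,x)|+|q|+\Vert X\Vert\leq M
\quad\Longrightarrow\quad a\geq-C.
\]
Then, with $p=2\alpha(\bar{x}-\bar{y})$, there are
\[
(a_{1},p,X_{1})\in\bar{\mathcal{P}}^{2,+}W_{1}(\tau,\bar{x}),\qquad
(a_{2},-p,X_{2})\in\bar{\mathcal{P}}^{2,+}W_{2}(\tau,\bar{y})
\]
such that $a_{1}+a_{2}=-c$ and $X_{1}+X_{2}\leq0$.
\end{lemma}

\begin{theorem}
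[Comparison principle]\label{main}Assume (H). Let $u$ be a viscosity
subsolution and $v$ a viscosity supersolution of (\ref{PPDE}), both uniformly
continuous on $\Lambda_{\bar{Q}}$. If $u\leq v$ on $\Lambda_{\partial Q}$,
then $u\leq v$ on $\Lambda_{\bar{Q}}$.
\end{theorem}

By Remark \ref{modulus}, this contains Theorem 16 and Corollary 18 of
\cite{Peng}. It shows that Condition (16) can be deleted from the former, and
the differentiability in time from the latter.

\medskip

\begin{proof}
[Proof of Theorem \ref{main}]Suppose that
$m:=(u-v)(t_{0},x_{0},\gamma_{0})>0$ at some point. Let $\rho$ be a common
modulus for $u$ and $v$, and fix $c,\varepsilon,\alpha>0$ with
\[
cT\leq\frac{m}{2},\qquad\rho(3\varepsilon)<\frac{m}{2},\qquad
\alpha\varepsilon^{2}\geq\sup u-\inf v.
\]

\emph{Step 1: maximization.} Apply Lemma \ref{frozen} to
\[
f:=u(t,x,\gamma)-v(t,y,\eta)-\varphi(t,x,y),
\]
with $K=[0,T]\times\bar{Q}\times\bar{Q}$ and
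$H=\{(\gamma,\eta)\in\Gamma\times\Gamma:\Vert\gamma-\eta\Vert\leq
2\varepsilon\}$, starting from $(t_{0},x_{0},x_{0},\gamma_{0},\gamma_{0})$. We
obtain a left frozen maximum
$\bar{\theta}=(\tau,\bar{x},\bar{y},\bar{\gamma},\bar{\eta})$ with
$f(\bar{\theta})\geq m/2$. In particular
\begin{equation}
u(\tau,\bar{x},\bar{\gamma})-v(\tau,\bar{y},\bar{\eta})\geq\frac{m}{2}
+\alpha|\bar{x}-\bar{y}|^{2}. \label{gap}
\end{equation}
The choice of $\alpha$ gives $|\bar{x}-\bar{y}|<\varepsilon$. So the two
triples in (\ref{gap}) are at distance $\Delta\leq3\varepsilon$, and
$u-v\geq m/2-\rho(3\varepsilon)>0$ at each of them. Hence neither lies in
$\Lambda_{\partial Q}$, that is, $\tau<T$ and $\bar{x},\bar{y}\in Q$.

\emph{Step 2: elimination of the paths.} The open set
$B:=\{x\in Q:|x-\bar{x}|<\varepsilon\}$ contains $\bar{x}$ and $\bar{y}$. By
Lemma \ref{envelope}, applied to $u$ and to $-v$, the functions
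\[
U(t,x):=\sup_{\gamma\in\Gamma(\tau,\bar{\gamma},B)}u(t,x,\gamma),\qquad
V(t,y):=\inf_{\eta\in\Gamma(\tau,\bar{\eta},B)}v(t,y,\eta)
\]
are a continuous subsolution and a continuous supersolution on
$[\tau,T)\times B$. Since $\operatorname{diam}B\leq2\varepsilon$, every pair
$(\gamma,\eta)$ occurring here belongs to $H$, and it agrees with
$(\bar{\gamma},\bar{\eta})$ on $[0,\tau)$. Therefore
\begin{equation}
U(t,x)-V(t,y)-\varphi(t,x,y)\leq f(\bar{\theta})\quad\text{on }
[\tau,T)\times B\times B. \label{max}
\end{equation}
Equality holds at $(\tau,\bar{x},\bar{y})$, because
$U(\tau,\bar{x})=u(\tau,\bar{x},\bar{\gamma})$ and
$V(\tau,\bar{y})=v(\tau,\bar{y},\bar{\eta})$.

\emph{Step 3: the theorem on sums.} To make $\tau$ an interior time, define on
$(\tau-1,T)\times B$
\begin{align*}
W_{1}(t,x) &:=U(t\vee\tau,x)-\sqrt{(\tau-t)^{+}},\\
W_{2}(t,x) &:=-V(t\vee\tau,x)-\sqrt{(\tau-t)^{+}}.
\end{align*}
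As $\varphi$ decreases in $t$, (\ref{max}) shows that
$W_{1}(t,x)+W_{2}(t,y)-\varphi(t,x,y)$ is maximal at $(\tau,\bar{x},\bar{y})$.
Write $G_{1}=G$ and $G_{2}=\tilde{G}$. Every
$(a,q,X)\in\mathcal{P}^{2,+}W_{i}(t,x)$ satisfies
\begin{equation}
a+G_{i}(W_{i}(t,x),q,X)\geq0\ \text{ if }t\geq\tau,\qquad
a=\frac{1}{2\sqrt{\tau-t}}\ \text{ if }t<\tau. \label{jets}
\end{equation}
The first relation holds because a two-sided jet is also a forward jet, and
the second because $W_{i}$ is differentiable in $t$ for $t<\tau$. Together
they give the lower bound on $a$ required in Lemma \ref{sums}.

Take the two limiting jets provided by that lemma. The value of $a$ in the
second case of (\ref{jets}) tends to infinity as $t\uparrow\tau$, so the jets
approximating them eventually fall under the first case. Passing to the limit
and adding the two inequalities, we find
\[
c=-a_{1}-a_{2}\leq G(U(\tau,\bar{x}),p,X_{1})-G(V(\tau,\bar{y}),p,-X_{2}).
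\]
But $X_{1}\leq-X_{2}$, and $U(\tau,\bar{x})>V(\tau,\bar{y})$ by (\ref{gap}).
By (H) the right side is at most $0$, which contradicts $c>0$.
\end{proof}

\section{Comparison principle for 1st order equations}

First order equations are treated in \cite{Peng} by a separate argument with
two time variables, under a continuity condition imposed only on short time
intervals. For continuous $G$ no separate argument is needed.

\begin{corollary}
\label{window}Theorem \ref{main} remains true if uniform continuity is
weakened as follows: there is $h>0$ such that, for each $t_{0}\in[0,T)$, both
$u$ and $v$ satisfy (\ref{UC}) whenever $t,s\in[t_{0},(t_{0}+h)\wedge T]$ and
$\gamma=\eta$ on $[0,t_{0})$.
\end{corollary}

\begin{proof}
Suppose that $u\leq v$ for all paths ending at a time $t_{1}>0$, as is the
case for $t_{1}=T$. Put $t_{0}=(t_{1}-h)^{+}$, fix the path on $[0,t_{0})$,
and regard $u$ and $v$ as functions of its part on $[t_{0},t_{1}]$. After a
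shift of time they satisfy the hypotheses of Theorem \ref{main} with horizon
$t_{1}-t_{0}$. So $u\leq v$ for all paths ending in $[t_{0},t_{1}]$. Finitely
many such steps cover $[0,T]$.
\end{proof}

\begin{remark}
\upshape
Let $G=G(r,p)$ be continuous and nonincreasing in $r$. If $(a,p,X)$ is a
superjet, then $(a,p)$ is a first order superjet, that is, one with remainder
$o(\delta+|z|)$. Hence first order sub- and supersolutions satisfy Definition
\ref{visc}. Theorem 22 of \cite{Peng} assumes, for the pairs of paths
described in Corollary \ref{window}, a modulus of continuity with respect to
\[
|t-s|^{2}+|x-y|^{2}+\int_{0}^{t\wedge s}(t\wedge s-r)|\gamma(r)-\eta(r)|^{2}dr.
\]
This quantity is at most $(1+T^{2})\Delta^{2}$. For continuous $G$, that
theorem is therefore a special case of Corollary \ref{window}.
\end{remark}

\begin{thebibliography}{EKTZ2014}

\bibitem[BB1976]{BB} H. Brezis and F. E. Browder, A general principle on
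ordered sets in nonlinear functional analysis, \emph{Adv. Math.} 21 (1976),
355--364.

\bibitem[CIL1992]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide
to viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem[Dupire2009]{Du} B. Dupire, Functional It\^{o} calculus, preprint,
2009; \emph{Quant. Finance} 19 (2019), 721--729.

\bibitem[EKTZ2014]{EKTZ} I. Ekren, C. Keller, N. Touzi and J. Zhang, On
viscosity solutions of path dependent PDEs, \emph{Ann. Probab.} 42 (2014),
204--236.

\bibitem[ETZ2016]{ETZ} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of
fully nonlinear parabolic path dependent PDEs: Part II, \emph{Ann. Probab.} 44
(2016), 2507--2553.

\bibitem[Lions1989]{Lions} P.-L. Lions, Viscosity solutions of fully nonlinear
second-order equations and optimal stochastic control in infinite dimensions.
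III, \emph{J. Funct. Anal.} 86 (1989), 1--18.

\bibitem[Peng2012]{Peng} S. Peng, Note on viscosity solution of path-dependent
PDE and $G$-martingales, 2nd version, February 2012, arXiv:1106.1144.

\bibitem[RTZ2017]{RTZ} Z. Ren, N. Touzi and J. Zhang, Comparison of viscosity
solutions of fully nonlinear degenerate parabolic path-dependent PDEs,
\emph{SIAM J. Math. Anal.} 49 (2017), 4093--4116; arXiv:1511.05910.

\bibitem[TZ2024]{TZ} S. Tang and J. Zhou, Viscosity solutions of second order
path-dependent partial differential equations and applications,
arXiv:2405.06309.

\bibitem[Zhou2023]{Zhou} J. Zhou, Viscosity solutions to second order
path-dependent Hamilton--Jacobi--Bellman equations and applications,
\emph{Ann. Appl. Probab.} 33 (2023), 5564--5612; arXiv:2005.05309.

\end{thebibliography}

\end{document}
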